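\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\square$\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Bt}{\tilde{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\tb}[1]{\langle #1\rangle}

\title{An integral ghost ring for arbitrary bisets and the range of the mark homomorphism\footnote{{\bf MR Subject Classification:} 19A22, 20C20. {\bf Keywords:} double Burnside ring, biset, mark homomorphism, ghost ring, graded algebra}}
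\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
\noindent
Boltje and Danz constructed a ghost ring over $\ZZ$ for the left-free double Burnside ring of a finite group $G$, and a ghost algebra over $\QQ$ for the full double Burnside ring $B(G,G)$. We construct a ghost ring over $\ZZ$ for arbitrary bisets. It is given by explicit divisibility conditions on the marks, and it is the largest integral extension of the left-free construction that is compatible with tensor products and direct products. The mark homomorphism embeds an explicit subring of finite index of $B(G,G)$ in it, with finite cokernel. For the usual classes of bisets, no passage to a subring is needed if and only if left and right stabilizers have coprime orders. We also show that the full biset category admits no additive functor to the ghost category that fixes the objects, and that $\QQ B(G,G)$ has no non-negative grading with semisimple degree $0$ part once $G$ involves a certain group of order $1800$.
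\end{abstract}


\section*{Introduction}

Counting fixed points embeds the Burnside ring $B(G)$ of a finite group $G$ in its {\em ghost ring}, a product of copies of $\ZZ$. This ring is the largest order in $\QQ B(G)$. In \cite[Theorem~4.7]{BD1}, Boltje and Danz found an analogous embedding for the double Burnside groups $B^{\lhd}(G,H)$ of {\em left-free} bisets. Their {\em mark homomorphism} records the integers $|X^L|/|C_G(p_1(L))|$, for $L\le G\times H$. It is multiplicative and injective with finite cokernel. Their ghost ring is graded, and over $\QQ$ its degree $0$ part is semisimple.

For arbitrary bisets less is known. In \cite{BD2} the same authors described the multiplication of $\QQ B(G,G)$ in terms of marks; this construction requires $|G|$ to be invertible. Closely related formulas occur in work of Knop \cite{K1,K2} and of Barker and \"O\u{g}\"ut \cite{BO}. Masterson and Pfeiffer \cite[Section~7]{MP} list the existence of ghost algebras and mark homomorphisms comparable to the classical ones as an open question, and treat $G=\mathfrak{S}_3$. The integral ring for this group was described by Krauss \cite{Kr}.

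\medskip
The purpose of this paper is to remove the left-free hypothesis over $\ZZ$, as far as this can be done. For $L\le G\times H$ with $U=p_1(L)$, let $c_L$ be the least common denominator of the numbers
\[
 \frac{1}{|C_G(A,U)|}\sum_{\substack{I\le L\\ I(A\times1)=L}}\mu(I,L)\,|I\cap(A\times 1)|\,,
\]
where $A$ runs through the normal subgroups of $U$ with $A\times 1\le L$, and $C_G(A,U)$ is the centralizer of the section $U/A$. Our ghost group $\Bt(G,H)$ consists of the elements of $\QQ B(G,H)$ whose mark at every $L$ is an integer divisible by $c_L$. The key result, Theorem~\ref{thm stabilizer}, says that these are precisely the elements $x$ for which right multiplication by $x$ preserves integrality of marks. It follows that $\Bt(G,G)$ is a ring, and that the groups $\Bt(G,H)$ form the largest integral extension of the construction in \cite{BD1} that is closed under tensor products and direct products, cf.~Theorem~\ref{thm largest}.

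Theorem~\ref{thm main} then extends \cite[Theorem~4.7]{BD1} to every system of subgroups, left-free or not. The mark homomorphism is defined on an explicit subring of finite index, and we compute the order of its cokernel. If left and right stabilizers have coprime orders, this subring can be taken to be the whole ring. In that case the multiplication rule and the grading of \cite{BD1} also remain valid, cf.~Theorem~\ref{thm coprime}.

\medskip
One would most like to have a ghost ring of the same kind for all of $B(G,G)$. We prove that this is impossible, in three senses. First, for the usual classes of bisets, the coprimality condition is necessary for the existence of {\em any} ghost ring defined by rescaled marks (Theorem~\ref{thm range}). Secondly, one might replace the marks by a different homomorphism. This succeeds for abelian groups (Proposition~\ref{prop abelian}), but a group of order $32$ shows that it cannot be done functorially in general (Theorem~\ref{thm no functor}). Thirdly, one might give up integrality and marks altogether and ask only for a grading with semisimple degree $0$ part. Theorem~\ref{thm no grading} shows that $\QQ B(G,G)$ has no such grading when $G$ involves a certain soluble group of order $1800$.

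\medskip
Section~\ref{sec bisets} fixes notation, and Section~\ref{sec fixed} gives a short proof of the fixed point formula in the form we need. The ghost group is constructed in Section~\ref{sec ghost} and the mark homomorphism in Section~\ref{sec mark}. Section~\ref{sec obstructions} contains the two integral obstructions. The grading problem is treated in Section~\ref{sec grading}.


\section{Bisets and their marks}\label{sec bisets}

All groups are finite. We follow the notation of \cite[Section~1]{BD1} and refer to \cite{Bouc} for background.

\begin{nothing}
{\sl Subgroups of direct products.}\quad
For $L\le G\times H$ let $p_1(L)$ and $p_2(L)$ be its projections, and put $k_1(L)=\{g\mid (g,1)\in L\}$ and $k_2(L)=\{h\mid (1,h)\in L\}$. We call $L$ {\em subdirect} if $p_1(L)=G$ and $p_2(L)=H$. We write $L^\circ\le H\times G$ for the opposite relation, and $L*M\le G\times K$ for the composite of $L$ with $M\le H\times K$.

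For $A\unlhd U\le G$ let $C_G(A,U)$ be the group of elements of $N_G(A)\cap N_G(U)$ acting trivially on $U/A$. If $A\le A'\unlhd U$ then $C_G(A,U)\le C_G(A',U)$. By \cite[Proposition~1.7(b)]{BD1}, the stabilizer of $L$ under conjugation by $G=G\times1$ is
\begin{equation}\label{eqn stab}
  k_1(N_{G\times H}(L))=C_G(k_1(L),p_1(L))\,.
\end{equation}
By \cite[Lemma~2.7]{BD2} one has
\begin{equation}\label{eqn kernel}
  k_1(L*M)/k_1(L)\cong (k_1(M)\cap p_2(L))/(k_1(M)\cap k_2(L))\,,
\end{equation}
and symmetrically for $k_2$. If $\pi$ is a set of primes then $\pi'$ is its complement, and $n_\pi$ is the $\pi$-part of a positive integer $n$.
\end{nothing}

\begin{nothing}\label{noth marks}
{\sl The double Burnside group.}\quad
(a) The Grothendieck group $B(G,H)$ of $(G,H)$-bisets has as a basis the elements $\tb{L}:=[(G\times H)/L]$, with $L$ taken up to conjugacy. We write $xy$ for the product $B(G,H)\times B(H,K)\to B(G,K)$ induced by $X\times_HY$. The identity of $B(G,G)$ is $[G]=\tb{\Delta(G)}$. The Mackey formula \cite[2.3.24]{Bouc} reads
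\begin{equation}\label{eqn Mackey}
 \tb{L}\tb{M}=\sum_{h\in[p_2(L)\backslash H/p_1(M)]}\tb{L*{}^{(h,1)}M}\,.
\end{equation}
Passing to opposite bisets gives maps $x\mapsto x^\circ$ with $(xy)^\circ=y^\circ x^\circ$.

(b) The {\em mark} $\Phi_L$ is the linear form $[X]\mapsto|X^L|$. For a field $F$ of characteristic $0$, the marks identify $FB(G,H)$ with the space of conjugation invariant $F$-valued functions on the subgroups of $G\times H$. The number $\Phi_M(\tb{L})$ is $[N_{G\times H}(L):L]$ times the number of conjugates of $L$ containing $M$.

(c) The direct product of bisets induces $B(G,H)\times B(G',H')\to B(G\times G',H\times H')$, $(x,x')\mapsto x\times x'$. An element $y\in\QQ B(Q,K\times G)$ can be regarded as an element $y^\flat\in\QQ B(Q\times K,G)$ with the same marks, since both spaces equal $\QQ B(Q\times K\times G)$. For $x\in\QQ B(G,H)$ one has
\begin{equation}\label{eqn flat}
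  \bigl(y\,([K]\times x)\bigr)^\flat=y^\flat x\,.
\end{equation}
\end{nothing}

\begin{nothing}
{\sl Systems.}\quad
A {\em system} $(\calD,\calS)$ consists of a class $\calD$ of groups and sets $\calS_{G,H}$ of subgroups of $G\times H$, for $G,H\in\calD$. We require that these sets be closed under conjugation, taking subgroups and $*$, and that $\Delta(G)\in\calS_{G,G}$. This is Condition~(I) of \cite[Hypothesis~1.13]{BD1}. The span of the $\tb{L}$ with $L\in\calS_{G,H}$ is denoted by $B^{\calS}(G,H)$. By \ref{noth marks}(b), $\QQ B^{\calS}(G,H)$ consists of the elements whose marks vanish outside $\calS_{G,H}$. The condition $k_1(L)=1$ defines the left-free system $\lhd$. The condition $k_1(L)=k_2(L)=1$ defines the bifree system $\Delta$, whose members are the {\em twisted diagonals}.

For $i=1,2$ let $\pi_i(\calS)$ be the set of primes dividing $|k_i(L)|$ for some member $L$ of $\calS$. We call $\calS$ {\em coprime} if $\pi_1(\calS)\cap\pi_2(\calS)=\emptyset$.
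\end{nothing}


\section{Fixed points of products of arbitrary bisets}\label{sec fixed}

The results of this section are essentially known. We include the proofs, which are short.

\begin{nothing}\label{noth omega}
{\sl The integers $\omega(f)$.}\quad
For an epimorphism $f\colon J\to Q$ put
\[
 \omega(f):=\sum_{I\le J,\ f(I)=Q}\mu(I,J)\,|I\cap\ker f|\,,
\]
where $\mu$ is the M\"obius function of the subgroup lattice. We also write $\omega(J\to Q)$ or $\omega(J,\ker f)$. In Bouc's notation \cite[Chapter~5]{Bouc} one has $\omega(J,A)=|A|\,m_{J,A}$; the letter $\omega$ is Knop's \cite{K1}. By M\"obius inversion,
\begin{equation}\label{eqn recursion}
 \sum_{I\le J,\ f(I)=Q}\omega(I\to Q)=|\ker f|\,.
\end{equation}
We record three special cases. If no proper subgroup of $J$ maps onto $Q$ then $\omega(f)=|\ker f|$. If $A$ is an abelian minimal normal subgroup of $J$ then $\omega(J,A)$ is $|A|$ minus the number of complements of $A$. Finally, $\omega(J\to 1)$ is the number of elements that generate $J$.
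\end{nothing}

Parts (a) and (b) of the next lemma go back to \cite{Bouc} and \cite{K1}. Part~(c) uses Gasch\"utz's count of generating tuples \cite{Ga}.

\begin{lemma}\label{lem omega}
{\rm (a)} For epimorphisms $f\colon J\to Q$ and $g\colon Q\to T$ one has $\omega(gf)=\omega(g)\omega(f)$.

{\rm (b)} For epimorphisms $f\colon L\to T$ and $g\colon Q\to T$ one has $\omega(f)=\sum_I\omega(I\to Q)$, where $I$ runs through the subgroups of the fibre product $L\times_TQ$ that project onto both $L$ and $Q$.

{\rm (c)} Let $f\colon J\to Q$ be an epimorphism, let $p$ be a prime not dividing $|\ker f|$, and let $P\le\Aut(J)$ be a $p$-group with $f\sigma=f$ for all $\sigma\in P$. Then $|P|$ divides $\omega(f)$.
\end{lemma}

\begin{proof}
(a) For $I\le J$ with $gf(I)=T$ put $s(I)=\omega(I\to f(I))\,\omega(f(I)\to T)$. Group the $I$ according to $Q'=f(I)$, and apply (\ref{eqn recursion}) first to $f^{-1}(Q')\to Q'$ and then to $g$. This gives $\sum_Is(I)=|\ker f||\ker g|=|\ker gf|$. By induction on $|J|$ we have $s(I)=\omega(I\to T)$ for $I<J$. Now (\ref{eqn recursion}) gives $s(J)=\omega(gf)$.

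(b) For $L'\le L$ with $f(L')=T$ let $s(L')$ be the sum of the $\omega(I\to Q)$ over all $I\le L\times_TQ$ with projections $L'$ and $Q$. Applying (\ref{eqn recursion}) to $L\times_TQ\to Q$ gives $\sum_{L'}s(L')=|\ker f|$. By induction on $|L|$ we have $s(L')=\omega(L'\to T)$ for $L'<L$. Hence $s(L)=\omega(f)$.

(c) Choose $n\ge|Q|$ with $n\equiv1$ modulo $|(\ZZ/|P|\ZZ)^\times|$, and fix a generating $n$-tuple of $Q$. If $f(I)=Q$, this tuple has $|I\cap\ker f|^n$ lifts to $I$. So the number of its lifts that generate $J$ is $\sum_{f(I)=Q}\mu(I,J)|I\cap\ker f|^n$, which is congruent to $\omega(f)$ modulo $|P|$. The group $P$ permutes these lifts freely.
\end{proof}

For $J\le G\times H\times K$ let $J_{12}$, $J_{23}$ and $J_{13}$ be its images in $G\times H$, $H\times K$ and $G\times K$. The following formula is a form of the multiplication rule of \cite[Section~4]{BD2}; compare also \cite[Section~5]{K2}. For left-free bisets it is the numerical part of \cite[Theorem~2.3]{BD1}.

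\begin{proposition}\label{prop fixed}
For $x\in\QQ B(G,H)$, $y\in\QQ B(H,K)$ and $N\le G\times K$ one has
\begin{equation}\label{eqn fixed}
 \Phi_N(xy)=\frac1{|H|}\sum_{\substack{J\le G\times H\times K\\ J_{13}=N}}\omega(J\to N)\,\Phi_{J_{12}}(x)\,\Phi_{J_{23}}(y)\,.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $x=[X]$ and $y=[Y]$. Let $G\times H\times K$ act on $Z=X\times Y$ by $(g,h,k)(a,b)=(gah^{-1},hbk^{-1})$. Then $Z^J=X^{J_{12}}\times Y^{J_{23}}$ and $X\times_HY=H\backslash Z$. Let $I_z$ be the stabilizer of $z\in Z$ in the full preimage of $N$ in $G\times H\times K$. The orbit $Hz$ is fixed by $N$ if and only if $I_z$ maps onto $N$, and this orbit has $|H|/|\ker(I_z\to N)|$ elements. So $|H|\,\Phi_N(xy)$ is the sum of $|\ker(I_z\to N)|$ over all $z$ for which $I_z$ maps onto $N$. By (\ref{eqn recursion}) this equals
\[
 \sum_{z\in Z}\ \sum_{J\le I_z,\ J_{13}=N}\omega(J\to N)=\sum_{J_{13}=N}\omega(J\to N)\,|Z^J|\,,
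\]
as required.
\end{proof}


\section{A ghost group $\Bt(G,H)$ for arbitrary bisets}\label{sec ghost}

It is convenient to regard ghost groups as lattices in $\QQ B(G,H)$. Accordingly we identify the left-free ghost group $\Bt^{\lhd}(G,H)$ of \cite{BD1} with its preimage under the rational mark isomorphism. It then consists of the $x\in\QQ B^{\lhd}(G,H)$ with $\Phi_L(x)\in|C_G(p_1(L))|\,\ZZ$ for all $L$, and it contains $B^{\lhd}(G,H)$.

\begin{definition}\label{def ghost}
Let $L\le G\times H$ and $U=p_1(L)$. For $A\unlhd U$ with $A\le k_1(L)$ we have $A\times1\unlhd L$, and we put
\[
 r(L,A):=\frac{\omega(L,A\times1)}{|C_G(A,U)|}\,.
\]
Let $c_L$ be the least positive integer with $c_L\,r(L,A)\in\ZZ$ for all such $A$. The {\em ghost group} is
\[
 \Bt(G,H):=\{x\in\QQ B(G,H)\mid \Phi_L(x)\in c_L\ZZ\text{ for all }L\le G\times H\}\,.
\]
Its {\em standard basis} consists of the elements $b_L$, with $L$ taken up to conjugacy, where $b_L$ has mark $c_L$ at the conjugates of $L$ and mark $0$ elsewhere.
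\end{definition}

\begin{lemma}\label{lem cL}
Let $L\le G\times H$ and $U=p_1(L)$.

{\rm (a)} A rational number $t$ lies in $c_L\ZZ$ if and only if $t\,r(L,A)\in\ZZ$ for all $A$.

{\rm (b)} The integer $c_L$ is a multiple of $|C_G(U)|$ and a divisor of $|C_G(k_1(L),U)|$.

{\rm (c)} If the prime $p$ does not divide $|k_1(L)|$ then $(c_L)_p=|C_G(U)|_p$.
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from $r(L,1)=1/|C_G(U)|$ and $C_G(A,U)\le C_G(k_1(L),U)$. For (c), note that $C_G(A,U)\times1$ normalizes $L$, by (\ref{eqn stab}). The resulting action of $C_G(A,U)/C_G(U)$ on $L$ is faithful, and it is trivial on $L/(A\times1)$. Lemma~\ref{lem omega}(c), applied to a Sylow $p$-subgroup, shows that the denominator of $|C_G(U)|\,r(L,A)$ is prime to $p$.
\end{proof}

\begin{example}
The number $c_L$ can differ from both bounds in Lemma~\ref{lem cL}(b). Let $U$ be elementary abelian of order $p^3$, let $A\le U$ have order $p$, and let $W\le\Aut(U)$ be the group of order $p^2$ acting trivially on $A$ and on $U/A$. Put $G=U\rtimes W$, $H=U/A$ and $L=\{(u,uA)\mid u\in U\}$. Then $r(L,1)=1/p^3$ and $r(L,A)=(p-p^2)/p^5$. So $c_L=p^4$, whereas $|C_G(U)|=p^3$ and $|C_G(A,U)|=p^5$.
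\end{example}

The next lemma shows that the finitely many conditions defining $c_L$ imply infinitely many others.

\begin{lemma}\label{lem key}
Let $\theta\colon Q\to H$ be a homomorphism, let $J\le G\times Q$ satisfy $p_2(J)=Q$, and put $L=(\mathrm{id}\times\theta)(J)$. Then
\[
 \frac{c_L\,\omega(J\to Q)}{|C_G(k_1(J),p_1(J))|}\in\ZZ\,.
\]
\end{lemma}

\begin{proof}
Put $U=p_1(J)=p_1(L)$ and $A=k_1(J)$, so that $A\unlhd U$ and $A\le k_1(L)$. We use induction on $|A|$. The epimorphism $J\to L$ induces an epimorphism from $Q\cong J/(A\times1)$ onto $T:=L/(A\times1)$. The resulting map $J\to L\times_TQ$ is injective, and both groups have order $|A||Q|$. So it is an isomorphism, and Lemma~\ref{lem omega}(b) gives
\[
 \omega(L,A\times1)=\sum_{I\in\mathcal I}\omega(I\to Q)\,,\qquad
 \mathcal I:=\{I\le J\mid p_2(I)=Q,\ (\mathrm{id}\times\theta)(I)=L\}\,.
\]
By (\ref{eqn stab}), the group $C=C_G(A,U)$ normalizes both $J$ and $L$. Hence it acts on $\mathcal I$ by conjugation. The stabilizer of $I$ in $G$ is $C_G(k_1(I),U)$, and this group lies in $C$ because $k_1(I)\le A$. Dividing by $|C|$ we obtain
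\[
 r(L,A)=\sum_{I\in[C\backslash\mathcal I]}\frac{\omega(I\to Q)}{|C_G(k_1(I),U)|}\,.
\]
Multiply this equation by $c_L$. The left-hand side becomes an integer. So does each summand with $I\ne J$, by induction, since then $|k_1(I)|=|I|/|Q|<|A|$. Therefore the summand for $J$ becomes an integer too.
\end{proof}

\begin{theorem}\label{thm stabilizer}
For $x\in\QQ B(G,H)$ the following are equivalent:

{\rm (i)} $x\in\Bt(G,H)$.

{\rm (ii)} For every group $Q$ and every $y\in\QQ B(Q,G)$ with integral marks, $yx$ has integral marks.
\end{theorem}

\begin{proof}
Assume (i), let $y$ be as in (ii), and let $N\le Q\times H$. A subgroup $J\le Q\times G\times H$ with $J_{13}=N$ is the same as a subgroup of $G\times N$ that projects onto $N$. The group $G$ permutes these $J$ by conjugation, and the summands in (\ref{eqn fixed}) are constant on its orbits. Hence
\begin{equation}\label{eqn orbits}
 \Phi_N(yx)=\sum_{J\ \mathrm{mod}\ G}\Phi_{J_{12}}(y)\cdot\frac{\Phi_{J_{23}}(x)\,\omega(J\to N)}{|\mathrm{stab}_G(J)|}\,.
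\end{equation}
Each fraction is an integer, by (\ref{eqn stab}) and by Lemma~\ref{lem key} applied to the projection $\theta\colon N\to H$. This proves (ii).

Assume (ii), and let $L$, $U$ and $A$ be as in Definition~\ref{def ghost}. Let $f\colon L\to Q:=L/(A\times1)$ be the natural map and put $J=\{(f(l),l)\mid l\in L\}\le Q\times G\times H$. Then $J_{23}=L$, and $N:=J_{13}$ is the graph of a homomorphism $Q\to H$. Moreover, $\omega(J\to N)=\omega(L,A\times1)$ and $\mathrm{stab}_G(J)=C_G(A,U)$.

Let $y\in\QQ B(Q,G)$ have mark $1$ at the conjugates of $J_{12}$ and mark $0$ elsewhere. As $J_{12}$ projects onto $Q$, all its conjugates are conjugates under $G$. As $N$ is a graph, a subgroup $J'$ with $J'_{13}=N$ is determined by $J'_{12}$. So only the orbit of $J$ contributes to (\ref{eqn orbits}), and $\Phi_L(x)\,r(L,A)=\Phi_N(yx)\in\ZZ$. Now (i) follows from Lemma~\ref{lem cL}(a).
\end{proof}

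\begin{definition}
A {\em ghost category} is a family of finitely generated subgroups $\Lambda(G,H)\subseteq\QQ B(G,H)$, indexed by all pairs of finite groups, that is closed under the products $xy$ and $x\times y$ and satisfies $\Lambda(G,H)\supseteq\Bt^{\lhd}(G,H)$.
\end{definition}

\begin{theorem}\label{thm largest}
{\rm (a)} One has $\Bt(G,H)\cap\QQ B^{\lhd}(G,H)=\Bt^{\lhd}(G,H)$.

{\rm (b)} The groups $\Bt(G,H)$ form a ghost category. In particular, $\Bt(G,G)$ is a $\ZZ$-order in $\QQ B(G,G)$.

{\rm (c)} Every ghost category is contained in $\Bt$.
\end{theorem}

\begin{proof}
(a) If $k_1(L)=1$ then $c_L=|C_G(p_1(L))|$, by Lemma~\ref{lem cL}(b).

(b) Condition~(ii) of Theorem~\ref{thm stabilizer} holds for identity elements and is preserved by products. By (\ref{eqn flat}) it passes from $x$ to $[K]\times x$, and by symmetry to $x\times[K]$. Finally, $x\times x'=(x\times[G'])([H]\times x')$ for $x\in\Bt(G,H)$ and $x'\in\Bt(G',H')$.

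(c) Let $\Lambda$ be a ghost category. Consider the Burnside ring product on $\QQ B(1,H)=\QQ B(H)$. It is the direct product, followed by multiplication with the bifree $(H\times H,H)$-biset $H\times H$, on which $H$ acts diagonally. So $\Lambda(1,H)$ is a subring of $\QQ B(H)$. Each mark maps it onto a subring of $\QQ$ with finitely generated additive group, that is, onto $\ZZ$. Since $\Lambda(1,H)\supseteq\Bt^{\lhd}(1,H)$, the group $\Lambda(1,H)$ consists of exactly the elements with integral marks. This holds for every $H$.

Now let $x\in\Lambda(G,H)$. An element of $\QQ B(Q,G)$ with integral marks has the form $y^\flat$ with $y\in\Lambda(1,Q\times G)$. Then $y([Q]\times x)\in\Lambda(1,Q\times H)$, so $y^\flat x$ has integral marks, by (\ref{eqn flat}). Theorem~\ref{thm stabilizer} gives $x\in\Bt(G,H)$.
\end{proof}


\section{The mark homomorphism}\label{sec mark}

In this section $(\calD,\calS)$ is an arbitrary system, and $\calL_{G,H}$ is a transversal of the conjugacy classes in $\calS_{G,H}$. The construction of $\Bt$ favours the left-hand side. We now allow the side to be chosen separately at each prime.

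\begin{nothing}
{\sl The groups $B^{\calS}_\pi(G,H)$ and $\Bt^{\calS}_\pi(G,H)$.}\quad
For a set $\pi$ of primes and $L\le G\times H$ put
\[
 c_L^\pi:=(c_L)_\pi\,(c_{L^\circ})_{\pi'}\,,\qquad
 b_L^\pi:=\frac{c_L^\pi}{c_L}\,b_L\,,\qquad
 w_L^\pi:=|k_1(L)|_\pi\,|k_2(L)|_{\pi'}\,.
\]
Let $\Bt^{\calS}_\pi(G,H)$ be the $\ZZ$-span of the $b^\pi_L$, and let $B^{\calS}_\pi(G,H)$ be the $\ZZ$-span of the $w^\pi_L\tb{L}$, in both cases for $L\in\calL_{G,H}$. If $\pi$ contains all primes and $\calS$ all subgroups, then $\Bt^{\calS}_\pi=\Bt$, and $B^{\calS}_\pi$ is spanned by the elements $|k_1(L)|\tb{L}$.
\end{nothing}

\begin{lemma}\label{lem transitive}
For $L\le G\times H$ put $n_L:=[p_2(N_{G\times H}(L)):p_2(L)]$. Then $t_L:=\frac{|k_1(L)|}{n_L}\tb{L}$ lies in $\Bt(G,H)$, and $\Phi_L(t_L)=|C_G(k_1(L),p_1(L))|$.
\end{lemma}

\begin{proof}
Write $C_M=k_1(N_{G\times H}(M))$ for $M\le G\times H$, and let $\Omega_M$ be the set of conjugates of $L$ containing $M$. Every $M\le G\times H$ satisfies $|M|=|k_1(M)||p_2(M)|$. Applying this to $L$ and to its normalizer, we see from \ref{noth marks}(b) that $\Phi_M(t_L)=|C_L||\Omega_M|$. The group $C_M$ acts on $\Omega_M$, with stabilizers contained in conjugates of $C_L$. Hence $|C_M|$ divides $|C_L||\Omega_M|$. By (\ref{eqn stab}) and Lemma~\ref{lem cL}(b), so does $c_M$. The case $M=L$ gives the last assertion.
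\end{proof}

We can now state the extension of \cite[Theorem~4.7]{BD1} to arbitrary systems.

\begin{theorem}\label{thm main}
Let $\pi$ be a set of primes and let $G,H,K\in\calD$.

{\rm (a)} The family $\Bt^{\calS}_\pi$ contains the identity elements and is closed under products. Explicitly, $b_L^\pi b_M^\pi=\sum_{N\in\calL_{G,K}}a^N_{L,M}b^\pi_N$ with integers
\[
 a^N_{L,M}=\frac{c_L^\pi\,c_M^\pi}{c_N^\pi\,|H|}\sum_J\omega(J\to N)\,.
\]
The sum runs over all $J\le G\times H\times K$ such that $J_{13}=N$ and $J_{12}$, $J_{23}$ are conjugate to $L$, $M$, respectively. The product is $0$ unless $p_2(L)$ and $p_1(M)$ are conjugate in $H$.

{\rm (b)} The family $B^{\calS}_\pi$ contains the identity elements and is closed under products. The mark homomorphism
\[
 \rho\colon B^{\calS}_\pi(G,H)\to\Bt^{\calS}_\pi(G,H)\,,\qquad
 x\mapsto\sum_{L\in\calL_{G,H}}\frac{\Phi_L(x)}{c_L^\pi}\,b_L^\pi\,,
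\]
is well defined, multiplicative and injective. Its cokernel has order
\[
 \prod_{L\in\calL_{G,H}}\frac{w_L^\pi\,[N_{G\times H}(L):L]}{c_L^\pi}\,.
\]
This number and the index of $B^{\calS}_\pi(G,H)$ in $B^{\calS}(G,H)$ divide a power of $|G\times H|$. So $RB^{\calS}(G,H)\cong R\Bt^{\calS}_\pi(G,H)$ for every commutative ring $R$ in which $|G\times H|$ is invertible.

{\rm (c)} One has $(b^\pi_L)^\circ=b^{\pi'}_{L^\circ}$ and $w_L^\pi=w_{L^\circ}^{\pi'}$. Thus, over $\ZZ$, taking opposites carries the construction for $(\calS,\pi)$ to the one for $(\calS^\circ,\pi')$.

{\rm (d)} If $\calS$ is left-free and $\pi$ contains all primes, then $\rho$ is the mark homomorphism of {\rm\cite{BD1}}. Its cokernel is isomorphic to $\bigoplus_{L\in\calL_{G,H}}\ZZ/n_L\ZZ$.
\end{theorem}

\begin{proof}
(a) The localization of $\Bt^{\calS}_\pi(G,H)$ at a prime $p$ is the intersection of $\QQ B^{\calS}(G,H)$ with $\ZZ_{(p)}\Bt(G,H)$ if $p\in\pi$, and with $\ZZ_{(p)}\Bt(H,G)^\circ$ if $p\notin\pi$. A lattice is the intersection of its localizations. So the first assertion follows from Theorem~\ref{thm largest}(b). The formula is (\ref{eqn fixed}).

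(b) By (\ref{eqn kernel}), $w^\pi_{L*M}$ divides $w^\pi_Lw^\pi_M$. The first assertion therefore follows from (\ref{eqn Mackey}). Lemma~\ref{lem transitive}, applied to $L$ at the primes in $\pi$ and to $L^\circ$ at the others, gives $w^\pi_L\tb{L}\in\Bt^{\calS}_\pi(G,H)$. So $B^{\calS}_\pi(G,H)\subseteq\Bt^{\calS}_\pi(G,H)$, and $\rho$ is this inclusion written in coordinates. Its matrix is triangular, and the diagonal entries are the factors of the stated product. The remaining assertions follow.

(c) This is immediate from the definitions, as $\Phi_{L^\circ}(x^\circ)=\Phi_L(x)$.

(d) Here $w_L^\pi=1$ and $c_L^\pi=|C_G(p_1(L))|=\Phi_L(t_L)$. Hence the elements $t_L=\tb{L}/n_L$ are related to the standard basis by a unitriangular integral matrix. They therefore form a basis of the ghost group.
\end{proof}

We denote the composition length of a group $A$ by $l(A)$.

\begin{theorem}\label{thm coprime}
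Let $\pi$ be the complement of $\pi_1(\calS)$.

{\rm (a)} If all primes in $\pi_1(\calS)\cap\pi_2(\calS)$ are invertible in the commutative ring $R$, then $\rho$ induces multiplicative maps $RB^{\calS}(G,H)\to R\Bt^{\calS}_\pi(G,H)$.

\smallskip\noindent
Assume in addition that $\calS$ is coprime. Then the following hold.

{\rm (b)} One has $B^{\calS}_\pi=B^{\calS}$, and $c_L^\pi=|C_G(p_1(L))|_\pi\,|C_H(p_2(L))|_{\pi'}$ for $L\in\calS_{G,H}$.

{\rm (c)} Identify $b_L^\pi$ with the sum of the conjugates of $L$ in the $\QQ$-vector space with basis $\calS_{G,H}$. Then the product on $\Bt^{\calS}_\pi$ is the restriction of the bilinear map given by
\[
 L\cdot M=\begin{cases}\frac{|C_H(V)|}{|H|}\,L*M&\text{if }p_2(L)=V=p_1(M),\\ 0&\text{if }p_2(L)\ne p_1(M).\end{cases}
\]

{\rm (d)} The rule $\deg b_L^\pi=l(k_1(L))+l(k_2(L))$ defines a grading on $\Bt^{\calS}_\pi$. If $\calS_{G,G}$ contains all twisted diagonals, then the degree $0$ part of $\QQ B^{\calS}(G,G)$ is $\QQ B^\Delta(G,G)$, and the positive part is the Jacobson radical.
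\end{theorem}

\begin{proof}
For $L$ in $\calS$, all prime divisors of $w_L^\pi$ lie in $\pi_1(\calS)\cap\pi_2(\calS)$. This proves (a) and the first half of (b). The second half follows from Lemma~\ref{lem cL}(c), applied to $L$ and $L^\circ$.

(c) Let $J\le G\times H\times K$ be such that $L=J_{12}$ and $M=J_{23}$ belong to $\calS$. Then $p_2(L)=p_1(M)=:V$, and $J$ lies in the fibre product $P=L\times_VM$. Since $J$ maps onto $L$, the index $[P:J]$ divides $|\ker(P\to L)|=|k_2(M)|$. Likewise it divides $|k_1(L)|$. Hence $J=P$ and $J_{13}=L*M$. Conversely, $P$ has images $L$ and $M$ whenever $p_2(L)=p_1(M)$. The kernel of $P\to L*M$ is $k_2(L)\cap k_1(M)=1$, so $\omega(P\to L*M)=1$. Finally, $p_1(L*M)=p_1(L)$ and $p_2(L*M)=p_2(M)$, so (b) gives $c^\pi_Lc^\pi_M=|C_H(V)|\,c^\pi_{L*M}$. Now apply Theorem~\ref{thm main}(a).

(d) If $p_2(L)=p_1(M)$ then (\ref{eqn kernel}) gives $k_1(L*M)/k_1(L)\cong k_1(M)$ and $k_2(L*M)/k_2(M)\cong k_2(L)$. So degrees add, and the positive part is a nilpotent ideal. The algebra $\QQ B^\Delta(G,G)$ is semisimple by \cite[Corollary~5.8]{BD1}.
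\end{proof}


\section{Obstructions over the integers}\label{sec obstructions}

We first show that the condition on primes in Theorem~\ref{thm coprime}(a) is sharp, however the marks are rescaled. For a subring $R$ of $\QQ$, an {\em $R$-order} in a $\QQ$-algebra is an $R$-subalgebra that spans it and is finitely generated as an $R$-module.

\begin{theorem}\label{thm range}
Let $R$ be a subring of $\QQ$, and let $(\calD,\calS)$ be a system of one of the following two kinds.

{\rm (A)} The class $\calD$ is arbitrary, and $\calS_{G,H}=\{L\mid k_1(L)\in\mathcal X,\ k_2(L)\in\mathcal Y\}$ for non-empty classes $\mathcal X$, $\mathcal Y$ of groups closed under subquotients and extensions.

{\rm (B)} The class $\calD$ is closed under subgroups, and $\calS$ contains all twisted diagonals.

\smallskip\noindent
Then the following are equivalent:

{\rm (i)} All primes in $\pi_1(\calS)\cap\pi_2(\calS)$ are invertible in $R$.

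{\rm (ii)} For each $G\in\calD$, the ring $B^{\calS}(G,G)$ lies in an $R$-order in $\QQ B^{\calS}(G,G)$ that has a basis consisting of rational multiples of the $b_L$.

{\rm (iii)} For each $G\in\calD$, some $R$-order in $\QQ B^{\calS}(G,G)$ contains $B^{\calS}(G,G)$ and the idempotent $e=[G\times G]/|G|$.

\smallskip\noindent
In particular, for $G\ne1$ no $\ZZ$-order contains both $B(G,G)$ and $\Bt^{\lhd}(G,G)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm coprime}(a) shows that (i) implies (ii). The element $e$ equals $b_L$ for $L=1$, and it is the component of the identity $[G]$ at this basis element. So (ii) implies (iii).

Assume (iii) and let $p\in\pi_1(\calS)\cap\pi_2(\calS)$. For a $(G,G)$-biset $X$ one has $[G\times G][X][G\times G]=|X|\,[G\times G]$. Therefore $e\tb{L}e=\frac{|G|}{|L|}e$. For $L\in\calS_{G,G}$ the number $|G|/|L|$ is thus integral over $R$, and so it lies in $R$. It remains to find $G\in\calD$ and $L\in\calS_{G,G}$ with $|L|_p>|G|_p$.

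In Case~(A), $\mathcal X$ and $\mathcal Y$ contain all $p$-groups, and some $G\in\calD$ has a Sylow $p$-subgroup $P\ne1$. Take $L=P\times P$. In Case~(B), $\calS$ has members $C\times1$ and $1\times C'$ with $|C|=|C'|=p$, and $C\in\calD$. Composing with twisted diagonals, we find $C\times1$ and $1\times C$ in $\calS_{C,C}$. Take $G=C$ and $L=(C\times1)*(1\times C)=C\times C$.
\end{proof}

This theorem concerns the mark homomorphism only. For abelian groups a different homomorphism identifies the full double Burnside ring with our ghost ring.

\begin{proposition}\label{prop abelian}
For abelian groups $G$ and $H$ there are isomorphisms $B(G,H)\to\Bt(G,H)$ that are compatible with all products among abelian groups. In particular, the rings $B(G,G)$ and $\Bt(G,G)$ are isomorphic.
\end{proposition}

\begin{proof}
Here $c_L=|G|$, so the elements $t_L=\frac{|L|}{|H|}\tb{L}$ of Lemma~\ref{lem transitive} form a basis of $\Bt(G,H)$. Let $K$ be abelian, let $M\le H\times K$, and put $V=p_2(L)p_1(M)$. Counting the fibre product $L\times_HM$ gives $|L||M|=|V|\,|k_2(L)\cap k_1(M)|\,|L*M|$. Hence (\ref{eqn Mackey}) yields
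\[
 \tb{L}\tb{M}=[H:V]\,\tb{L*M}\qquad\text{and}\qquad t_Lt_M=|k_2(L)\cap k_1(M)|\,t_{L*M}\,.
\]
Let $\hat G$ be the character group of $G$, and put $L^\perp=\{(\chi,\psi)\mid\chi(g)=\psi(h)\text{ for all }(g,h)\in L\}$. Then $L\mapsto L^\perp$ is a bijection onto the set of subgroups of $\hat G\times\hat H$. The group $k_2(L^\perp)\cap k_1(M^\perp)$ is the annihilator of $V$, so it has order $[H:V]$. Clearly $L^\perp*M^\perp\le(L*M)^\perp$. Conversely, let $(\chi,\lambda)\in(L*M)^\perp$. Then $\psi(hh'):=\chi(g)\lambda(k)$, for $(g,h)\in L$ and $(h',k)\in M$, is a well-defined character of $V$. Extending it to $H$ shows that $(\chi,\lambda)\in L^\perp*M^\perp$.

So $\tb{L}\mapsto t_{L^\perp}$ defines multiplicative isomorphisms $B(G,H)\to\Bt(\hat G,\hat H)$. Now fix an isomorphism $\hat G\cong G$ for each $G$.
\end{proof}

Such a family of homomorphisms does not exist for all groups. The example below is one of the known groups with more rational characters than rational conjugacy classes.

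\begin{theorem}\label{thm no functor}
Let $G=\langle r,s,t\mid r^8=s^2=1,\ srs=r^{-1},\ t^2=r^4,\ t\text{ central}\rangle$, a group of order $32$. There are no additive maps $\theta\colon B(1,G)\to\Bt(1,G)$ and $\theta'\colon B(G,1)\to\Bt(G,1)$ with $\theta(y)\theta'(x)=yx$ in $\QQ B(1,1)=\QQ$ for all $x$ and $y$. Consequently, no additive functor from the biset category to a ghost category is the identity on objects.
\end{theorem}

\begin{proof}
We compare the ranks modulo $2$ of the two $\ZZ$-valued pairings.

For $G$-sets $X$ and $Y$, the integer $[Y]^\circ[X]$ is the inner product of their permutation characters. The group $G/\langle r^4\rangle\cong D_8\times C_2$ has $10$ irreducible characters. Each is induced from a linear character with values $\pm1$, so each is a difference of permutation characters. Thus the pairing $B(1,G)\times B(G,1)\to\ZZ$ has rank at least $10$ modulo $2$.

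Let $U,V\le G$. By (\ref{eqn fixed}), the product $b_{1\times U}b_{V\times1}$ vanishes unless $U$ and $V$ are conjugate, and
\[
 b_{1\times U}\,b_{U\times1}=\frac{c_{U\times1}}{|C_G(U)|}\cdot\frac{\omega(U\to1)}{[N_G(U):C_G(U)]}\,.
\]
The first factor is an integer. The second is $0$ if $U$ is not cyclic. If $U$ is cyclic, it is the index of $N_G(U)/C_G(U)$ in the $2$-group $\Aut(U)$. So the product is even unless $U$ is generated by a {\em rational} element, that is, an element conjugate to all generators of $U$.

In $\langle r,t\rangle$, the central elements $t^{\pm1}$ are not rational. Neither are the eight elements of order $8$, which have only two conjugates each. The other elements of this subgroup form the four classes $\{1\}$, $\{r^4\}$, $\{r^{\pm2}\}$ and $\{tr^{\pm2}\}$. Each of the $16$ elements $g\notin\langle r,t\rangle$ satisfies $rgr^{-1}=r^2g$, so these form at most four classes. Hence the pairing $\Bt(1,G)\times\Bt(G,1)\to\ZZ$ has rank at most $8$ modulo $2$, and the first pairing cannot factor through it. The last assertion follows from Theorem~\ref{thm largest}(c).
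\end{proof}


\section{The multiplicative structure of $FB(G,G)$}\label{sec grading}

In this section $F$ is a field of characteristic $0$. We show that the grading of Theorem~\ref{thm coprime}(d) has in general no counterpart for the full double Burnside algebra. We compute with averaged versions of Knop's basis elements \cite[Section~5]{K2}.

\begin{nothing}\label{noth E}
{\sl The spaces $E(G,H)$.}\quad
For a subdirect subgroup $L\le G\times H$, form the average of the indicator functions of the subgroups $(\alpha\times\beta)(L)$, over $\alpha\in\Aut(G)$ and $\beta\in\Aut(H)$. Let $(L)\in FB(G,H)$ be the element whose mark function is $|G|$ times this average. Let $E(G,H)$ be the span of these elements. It has one basis element $(L)$ for each $\Aut(G)\times\Aut(H)$-orbit of subdirect subgroups.

The right-hand side of (\ref{eqn fixed}) makes sense for arbitrary functions on subgroups, and it is compatible with automorphisms of $G$, $H$ and $K$. Applying it to indicator functions and averaging gives
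\begin{equation}\label{eqn round}
 (L)(M)=\frac1{|\Aut(H)|}\sum_{\sigma\in\Aut(H)}\ \sum_{\substack{J_{12}=L\\ J_{23}=(\sigma\times\mathrm{id})(M)}}\omega(J\to J_{13})\,(J_{13})\,.
\end{equation}
Put $\varepsilon_G=(\Delta(G))$. By (\ref{eqn fixed}), left multiplication by $\varepsilon_G$ deletes the marks at all $L$ with $p_1(L)\ne G$, and averages the others over $\Aut(G)$. Right multiplication behaves symmetrically. So $\varepsilon_G$ is an idempotent and $E(G,H)=\varepsilon_G\,FB(G,H)\,\varepsilon_H$.

If $\Gamma\le G\times T$ is the graph of an epimorphism $\alpha\colon G\to T$, we put $u_\alpha=(\Gamma)\in E(G,T)$ and $d_\alpha=(\Gamma^\circ)\in E(T,G)$.
\end{nothing}

\begin{lemma}\label{lem ud}
{\rm (a)} Let $\beta\colon K\to T$ and $\gamma\colon K\to T'$ be epimorphisms. For $\sigma\in\Aut(K)$ let $I_\sigma$ be the image of $(\beta,\gamma\sigma)\colon K\to T\times T'$. Then $d_\beta u_\gamma$ is the average of the elements $\omega(K\to I_\sigma)\,(I_\sigma)$.

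{\rm (b)} Let $\alpha\colon G\to T$ be an epimorphism along which every automorphism of $T$ lifts to one of $G$. For subdirect $M\le T\times H$ one has $u_\alpha(M)=\sum_N(N)$, summed over the subdirect $N\le G\times H$ with $(\alpha\times\mathrm{id})(N)=M$. The symmetric statement holds for right multiplication by $d_\alpha$.
\end{lemma}

\begin{proof}
Both parts follow from (\ref{eqn round}). In (a) there is exactly one $J$ for each $\sigma$, and it is isomorphic to $K$. In (b) each $J$ is determined by $N=J_{13}$ and maps isomorphically onto it. A lift of $\sigma$ shows that the inner sum does not depend on $\sigma$.
\end{proof}

\begin{lemma}\label{lem retract}
Let $T$ be a subquotient of $G$ with trivial Frattini subgroup. Then there exist $i\in FB(G,T)\varepsilon_T$ and $j\in\varepsilon_TFB(T,G)$ with $ji=\varepsilon_T$.
\end{lemma}

\begin{proof}
Choose $U\le G$ minimal such that there is an epimorphism $f\colon U\to T$. By minimality, $\ker f$ lies in the Frattini subgroup of $U$. It equals this subgroup, because the Frattini subgroup of $T$ is trivial. So $\ker f$ is characteristic. Lemma~\ref{lem ud}(a) and \ref{noth omega} give $d_fu_f=|\ker f|\,\varepsilon_T$.

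Let $a\in B(G,U)$ be the class of the biset $G$. Then $a^\circ a$ is the class of the bifree $(U,U)$-biset $G$. Its marks are non-negative, vanish outside the twisted diagonals, and are positive at $\Delta(U)$. Hence $\varepsilon_Ua^\circ a\,\varepsilon_U=\lambda\varepsilon_U$ for a positive rational number $\lambda$. Put $i=au_f$ and $j=(\lambda|\ker f|)^{-1}d_fa^\circ$.
\end{proof}

\begin{nothing}\label{noth groups}
{\sl The groups $K_1$ and $K_2$.}\quad
Let $\Sigma=\mathfrak S_3$, and let $s\colon\Sigma\to C=\{\pm1\}$ be the sign. Fix distinct primes $p,q\ne3$. Let $V_p$ be the sum-zero submodule of the permutation module $\mathbb F_p^3$ of $\Sigma$. It is faithful and simple, and the $3$-cycles fix no non-zero vector in it. Define $V_q$ in the same way, and put
\[
 X=V_p\rtimes\Sigma\,,\qquad Y=V_q\rtimes\Sigma\,.
\]
The quotients of $X$ are $1$, $C$, $\Sigma$ and $X$. Their automorphisms lift to $X$, since all automorphisms of $\Sigma$ are inner. The corresponding statements hold for $Y$.

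The subdirect subgroups of $\Sigma\times\Sigma$ are the six conjugates of $D_1=\Delta(\Sigma)$, the group $D_2=\Sigma\times_C\Sigma$, and $D_3=\Sigma\times\Sigma$. Let $K_i$ be the preimage of $D_i$ in $X\times Y$. Then $K_1\le K_2$, $|K_1|=6p^2q^2$ and $|K_2|=18p^2q^2$.
\end{nothing}

In the terminology of \cite{Bouc}, the next lemma says that $K_1$ and $K_2$ are $B$-groups.

\begin{lemma}\label{lem Bgroup}
For $i=1,2$ and $1\ne N\unlhd K_i$ one has $\omega(K_i,N)=0$. The groups $\Sigma$, $X$, $Y$, $K_1$ and $K_2$ have trivial Frattini subgroups.
\end{lemma}

\begin{proof}
The subgroup $V_p\times V_q$ is self-centralizing in $K_i$. So $N$ meets it non-trivially, and therefore contains $V_p$ or $V_q$. By Lemma~\ref{lem omega}(a) and symmetry, it suffices to show that $\omega(K_i,V_p)=0$.

The group $W=K_i\cap(\Sigma\times Y)$ is a complement of $V_p$ in $K_i$. It has a normal subgroup of index $2$, of order $3q^2$ or $9q^2$. This order is prime to $p$, and the subgroup has no non-zero fixed points on $V_p$. The inflation-restriction sequence gives $H^1(W,V_p)=0$. As also $V_p^W=0$, there are exactly $|V_p|$ complements of $V_p$. Hence $\omega(K_i,V_p)=0$, by \ref{noth omega}.

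In each of the five groups every minimal normal subgroup has a complement. This proves the last assertion.
\end{proof}

Let $u\in E(X,\Sigma)$ and $d\in E(\Sigma,Y)$ be the elements attached to the natural epimorphisms $X\to\Sigma$ and $Y\to\Sigma$.

\begin{lemma}\label{lem lines}
{\rm (a)} One has $E(\Sigma,\Sigma)=F\varepsilon_\Sigma\oplus\rr$ for an ideal $\rr$ with $\rr^2=0$.

{\rm (b)} The maps $a\mapsto ua$, $a\mapsto ad$ and $a\mapsto uad$ are bijections from $E(\Sigma,\Sigma)$ onto $E(X,\Sigma)$, $E(\Sigma,Y)$ and $E(X,Y)$, respectively.

{\rm (c)} The elements $(K_1)$ and $(K_2)$ of $E(X,Y)$ are linearly independent, and neither lies in $u\rr d$.

{\rm (d)} For $i=1,2$ one has $E(X,K_i)\,E(K_i,Y)=F\cdot(K_i)$.
\end{lemma}

\begin{proof}
(a) We have $\omega(s)=3-3=0$, so $d_su_s=0$ by Lemma~\ref{lem ud}(a). Hence $\rr:=u_sE(C,C)d_s$ has square zero. By Lemma~\ref{lem ud}(b), it is spanned by
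\[
 u_s\,\varepsilon_C\,d_s=6(D_1)+(D_2)\qquad\text{and}\qquad u_s\,(C\times C)\,d_s=(D_3)\,.
\]
Since $(D_1)=\varepsilon_\Sigma$, this proves (a). It also shows that $(D_1),(D_2)\notin\rr$.

(b), (c) By Goursat's lemma, every subdirect subgroup of $X\times\Sigma$, $\Sigma\times Y$ or $X\times Y$ is the full preimage of a subdirect subgroup of $\Sigma\times\Sigma$. By Lemma~\ref{lem ud}(b), the three maps therefore send the basis $(D_1),(D_2),(D_3)$ to a basis, and $u(D_i)d=(K_i)$.

(d) Every subdirect subgroup $L\le X\times K_i$ is the fibre product of a natural epimorphism $\alpha\colon X\to T$, with $T\in\{1,C,\Sigma,X\}$, and an epimorphism $\beta\colon K_i\to T$. By Lemma~\ref{lem ud}(b), $u_\alpha d_\beta$ is the sum of the $(N)$ over all subdirect $N\le X\times K_i$ contained in $L$. By induction on $|L|$, the elements $u_\alpha d_\beta$ span $E(X,K_i)$. Similarly, $E(K_i,Y)$ is spanned by the elements $u_\gamma d_\delta$, where $\gamma\colon K_i\to T'$ is an epimorphism, $T'\in\{1,C,\Sigma,Y\}$, and $\delta\colon Y\to T'$ is natural.

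Consider a product $u_\alpha d_\beta u_\gamma d_\delta$. By Lemmas~\ref{lem ud}(a) and~\ref{lem Bgroup}, only those $\sigma$ contribute to $d_\beta u_\gamma$ for which $(\beta,\gamma\sigma)$ is injective. If there is such a $\sigma$ then $6p^2q^2$ divides $|T||T'|$. This forces $T=X$ and $T'=Y$, so that $u_\alpha=\varepsilon_X$ and $d_\delta=\varepsilon_Y$. Each contributing $I_\sigma$ is then a subdirect subgroup of $X\times Y$ of order $|K_i|$. So $(I_\sigma)=(K_i)$, and its coefficient $\omega(K_i\to I_\sigma)$ is $1$. Thus the product lies in $F\cdot(K_i)$. If $\beta$ and $\gamma$ are the two projections of $K_i$, then $\sigma=\mathrm{id}$ contributes, and the product is non-zero.
\end{proof}

\begin{theorem}\label{thm no grading}
Suppose that $G$ has a subquotient isomorphic to the group $K_2$ of \ref{noth groups}, for some $p$ and $q$. Then the $F$-algebra $A=FB(G,G)$ has no grading $A=\bigoplus_{n\ge0}A_n$ with $A_0$ semisimple.
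\end{theorem}

\begin{proof}
Assume that there is such a grading. Each $T\in\{\Sigma,X,Y,K_1,K_2\}$ is a subquotient of $G$ with trivial Frattini subgroup. Choose $i_T$ and $j_T$ as in Lemma~\ref{lem retract}. The idempotent $e_T=i_Tj_T$ is congruent modulo the nilpotent ideal $A_{>0}$ to its degree $0$ component, which is also an idempotent. So the two are conjugate under a unit of $A$. After modifying $i_T$ and $j_T$ by this unit, we may assume that $e_T\in A_0$.

The bijections $E(T,T')\to e_TAe_{T'}$, $a\mapsto i_Taj_{T'}$, respect products. They give gradings on the spaces $E(T,T')$ for which degrees add under multiplication. The degree $0$ part of $E(\Sigma,\Sigma)$ is isomorphic to $e_\Sigma A_0e_\Sigma$, which is semisimple. So the positive part is the radical. By Lemma~\ref{lem lines}(a), the degree $0$ part is $F\varepsilon_\Sigma$ and the positive part is $\rr$.

Choose homogeneous elements $u'\in E(X,\Sigma)\smallsetminus u\rr$ and $d'\in E(\Sigma,Y)\smallsetminus\rr d$. By Lemma~\ref{lem lines}(a),(b), we have $u'=ua$ and $d'=a'd$ with units $a,a'$ of $E(\Sigma,\Sigma)$. Therefore
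\[
 E(X,Y)=Fu'd'\oplus u'\rr d'\qquad\text{and}\qquad u'\rr d'=u\rr d\,.
\]
The first summand is homogeneous, and the second is concentrated in strictly larger degrees. So every homogeneous element of $E(X,Y)$ outside $u\rr d$ is a multiple of $u'd'$.

By Lemma~\ref{lem lines}(d), the lines $F\cdot(K_1)$ and $F\cdot(K_2)$ are products of graded spaces. Hence $(K_1)$ and $(K_2)$ are homogeneous. Neither lies in $u\rr d$, so both are multiples of $u'd'$. This contradicts their linear independence.
\end{proof}

\begin{remark}
(a) For $p=2$ and $q=5$ the group $K_2$ has order $1800$. Here $X\cong\mathfrak S_4$ and $Y\le C_5\wr\mathfrak S_3\le\mathfrak S_{15}$. So Theorem~\ref{thm no grading} applies to all symmetric groups of degree at least $19$.

(b) We have not determined all groups $G$ for which $FB(G,G)$ has a grading as above. Also, Theorem~\ref{thm no functor} concerns functorial embeddings. It does not decide for which individual non-abelian groups the ring $B(G,G)$ embeds in $\Bt(G,G)$ by some other homomorphism.
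\end{remark}


\begin{thebibliography}{BD2}

\bibitem[BO]{BO} L.~Barker, \.I.~A.~\"O\u{g}\"ut: Semisimplicity of some deformations of the subgroup category and the biset category. arXiv:2001.02608.

\bibitem[BD1]{BD1} R.~Boltje, S.~Danz: A ghost ring for the left-free double Burnside ring and an application to fusion systems. {\sl Adv. Math.} {\bf 229} (2012), 1688--1733. arXiv:1104.2244.

\bibitem[BD2]{BD2} R.~Boltje, S.~Danz: A ghost algebra of the double Burnside algebra in characteristic zero. {\sl J. Pure Appl. Algebra} {\bf 217} (2013), 608--635. arXiv:1203.1346.

\bibitem[Bc]{Bouc} S.~Bouc: {\sl Biset functors for finite groups.} Lecture Notes in Mathematics 1990, Springer, 2010.

\bibitem[Ga]{Ga} W.~Gasch\"utz: Zu einem von B.~H. und H.~Neumann gestellten Problem. {\sl Math. Nachr.} {\bf 14} (1955), 249--252.

\bibitem[K1]{K1} F.~Knop: Tensor envelopes of regular categories. {\sl Adv. Math.} {\bf 214} (2007), 571--617.

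\bibitem[K2]{K2} F.~Knop: The subobject decomposition in enveloping tensor categories. arXiv:2103.08686.

\bibitem[Kr]{Kr} N.~Krauss: The integral double Burnside ring of the symmetric group $\mathrm S_3$. arXiv:2002.01493.

\bibitem[MP]{MP} B.~Masterson, G.~Pfeiffer: On the table of marks of a direct product of finite groups. arXiv:1704.03433.

\end{thebibliography}

\end{document}
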